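# An Approximation Scheme for Minimum Conditional Entropy Coupling with Any Number of Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that only the marginal distributions of a class $X$ and of features $Y_1,\ldots,Y_m$ are known. Minimum conditional entropy coupling (MCEC) asks for a joint distribution with these marginals that minimizes $H(X|Y_1,\ldots,Y_m)$. Li, Chen and Asoodeh approximated the optimum within $O(\log\log N)$ in time polynomial in the size $N$ of the joint probability table. They asked whether the gap can be made constant, or even arbitrarily small. We show that every fixed gap $\varepsilon>0$ is attainable in time polynomial in $N$, with an exponent that does not depend on $m$. We also remove the need for the table: a gap of $1.07$ bits is attainable in time polynomial in the input size, and every fixed gap is attainable in quasi-polynomial time.

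## I. Introduction

Suppose that a categorical class $X\sim P$ is to be predicted from categorical features $Y_i\sim Q_i$, and that each variable has been observed in a separate dataset. Write $\mathbf Y=(Y_1,\ldots,Y_m)$. The smallest cross entropy loss compatible with these observations is

$$H^*:=\min_{X\sim P,\;Y_1\sim Q_1,\ldots,Y_m\sim Q_m}H(X|\mathbf Y).$$

Li, Chen and Asoodeh [1] introduced this problem. They used its minimizer as a predictor, and its value as a lower bound on the loss of any predictor. The problem is NP-hard already for $m=1$ [2].

Let $n_X=|\mathrm{supp}(P)|$ and $n_i=|\mathrm{supp}(Q_i)|$. Put $N=n_X\prod_in_i$ and $\ell=n_X+\sum_in_i$. The marginals are rational, with total bit length $L$, and logarithms are natural. The main result of [1] is an algorithm, polynomial in $N$, with gap at most

$$2\log(1+e^{-1}\log N)+\log(2e^2).$$

That paper leaves two algorithmic questions open: whether the gap can be made constant or arbitrarily small, and whether a compact representation can reduce the running time.

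Our results are the following. All algorithms are deterministic, match the marginals exactly, and allow any $m$.

- We attain gap $\varepsilon$ in time $c(\varepsilon)N^{O(\varepsilon^{-5})}L^{O(1)}$, where $c$ is a computable function (Theorem 3). This answers the first question in its stronger form.
- We attain gap $2/e+\eta$ in time polynomial in $L$ and $1/\eta$ (Theorem 6). For small $\eta$ this is less than $1.07$ bits. This answers the second question.
- We attain gap $\varepsilon$ in time $c(\varepsilon)\exp((\varepsilon^{-1}\log\ell)^{O(1)})L^{O(1)}$ (Corollary 7).

The main difficulty is that rounding each $Q_i$ incurs one error per feature, and these errors add up. We therefore keep the marginals exact. We show that the joint law of the features can be modified so that nearly every atom is large relative to at most one of its $m$ symbols. After sorting, the masses attached to such symbols have a description of $O_\varepsilon(\log N)$ bits. We enumerate the descriptions and find the rest by linear programming.

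### A. Previous Works

For $m=1$, MCEC is equivalent to minimum entropy coupling of two marginals. Compton et al. [3] proved that the greedy algorithm of [4] has gap $1/e$ in this case, using the profile lower bound (see also [5]). Compton [6] gave an approximation scheme for minimum entropy coupling of a fixed number of marginals, and Wang [7] gave one for any number.

These schemes minimize the joint entropy. They do not solve MCEC for $m\ge2$, since $H(\mathbf Y)$ then depends on the coupling. To our knowledge, [1] gives the best previous guarantee for $m\ge2$. We use two of these results as subroutines:

- **(F1)** [7, Theorem 1.1]. For two rational distributions of bit length $L$, a coupling with entropy within $\varepsilon$ of the minimum can be found deterministically in time $2^{\tilde O(\varepsilon^{-2})}L^{O(1)}$.
- **(F2)** [3, Theorem 4.1]. Let $p,r$ be the quantile functions of $P(X)$ and $R(Y)$, where $X\sim P$ and $Y\sim R$. The greedy coupling of $P$ and $R$ has entropy at most $1/e-\int_0^1\log\min\{p(u),r(u)\}\,du$.

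We also borrow several standard techniques: rounding basic solutions of configuration and assignment programs [8], [9], Birgé's decomposition of monotone sequences [10], $T$-transforms from majorization theory [11], and the ellipsoid method [12], which was applied to multimarginal transport in [13].

## II. Minimum Conditional Entropy Coupling

An element of $\mathcal Y=\prod_i\mathrm{supp}(Q_i)$ is a *cell*. A pair $\tau=(i,a)$ is a *symbol*, and $\tau\in y$ means $y_i=a$. Write $Q(\tau)=Q_i(a)$.

The nonzero entries of a finite measure $A$ are its *atoms*, and $|A|$ is its total mass. For a measure on $\mathcal Y$, the *load* of $\tau$ is $A[\tau]=\sum_{y\ni\tau}A(y)$. Let $\mathcal C$ be the set of couplings of $Q_1,\ldots,Q_m$.

For $|A|=|B|$, define

$$d(A,B):=\min_\pi\sum_{s,t}\pi(s,t)\log\frac{B(t)}{\pi(s,t)},$$

where $\pi$ ranges over the couplings of $A$ and $B$. Let $\oplus$ denote concatenation of lists of atoms. Proofs for this section are in Appendix A.

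**Proposition 1.**

1. $H^*=\min_{R\in\mathcal C}d(P,R)$, and some optimal coupling of $(X,\mathbf Y)$ has at most $\ell$ atoms.
2. $d$ satisfies the triangle inequality and is subadditive under $\oplus$. If $B$ is obtained by splitting and relabeling atoms of $A$, then $d(A,B)=0$.
3. If $A$ has at most $n$ atoms and all atoms of $B$ are at most $t$, then $d(A,B)\le nt\log n$.

The *spectrum* $\mathrm{sp}(A)$ is the measure on $(0,\infty)$ that assigns to $\rho$ the total mass of the atoms of size $\rho$. Put $f(x)=x$ for $x\ge0$ and $f(x)=\min\{1,-x\}$ for $x<0$. Let $W(\alpha,\beta)$ be the least cost of transporting $\alpha$ to $\beta$ when moving unit mass from $a$ to $b$ costs $f(\log(b/a))$. It is jointly convex and subadditive. Since $f$ is subadditive, $W$ also satisfies the triangle inequality.

**Proposition 2.** Let $A,B$ be probability vectors and let $\eta>0$ be small.

1. If $W(\mathrm{sp}(A),\mathrm{sp}(B))\le\eta$, then $d(A,B)=O(\sqrt\eta\log(1/\eta))$.
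2. Suppose $B(y)=\sum_jz_{yj}\rho_{yj}$, where $0<z_{yj}\le1$, $\sum_jz_{yj}\le9$, and $\sum_y\max_jz_{yj}^2\rho_{yj}\ge1-\eta$. Let $\beta$ place mass $z_{yj}\rho_{yj}$ at $\rho_{yj}$ for every $y,j$. Then $W(\beta,\mathrm{sp}(B))=O(\sqrt\eta)$.

## III. Approximate MCEC

**Theorem 3.** For every $\varepsilon\in(0,1/2)$, the following can be computed in time $c(\varepsilon)N^{O(\varepsilon^{-5})}L^{O(1)}$:

1. a list $\mathcal L\subseteq\mathcal C$ such that every $R\in\mathcal C$ has some $R'\in\mathcal L$ with $d(R,R')\le\varepsilon$;
2. a coupling of $P,Q_1,\ldots,Q_m$ with $H(X|\mathbf Y)\le H^*+\varepsilon$.

### A. The Layout Linear Program

Fix $\delta$ with $1/\delta$ a large integer. Constants in $O(\cdot)$ are absolute unless a subscript is shown.

Delete the constant features, and then add constant features until $m\ge m_0(\delta)$, a sufficiently large computable constant. We may thus treat $m$ as large relative to $1/\delta$, while $2^m\le2^{m_0}N$. Put $k_1=\lceil\log^2m\rceil$ and $k_2=m$.

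A *template* consists of the following data.

- **Thresholds** $\alpha_j\in\{k_j^{-300\cdot3^s/\delta}:s=0,\ldots,1/\delta-1\}$ for $j=1,2$. Since $m$ is large, $\alpha_2<\alpha_1^3$.
- **A head** $T$, which is a measure on $\mathcal Y$ with $T[\tau]\le Q(\tau)$. Its atoms are multiples of $\delta\alpha_1$, are at least $\alpha_1$, and lie within Hamming distance $k_1/\alpha_1$ of a common cell. We order each alphabet by nonincreasing $Q'(\tau):=Q(\tau)-T[\tau]$, with fixed tie-breaking. The first symbol of each alphabet is its *default*. All other symbols are *proper*.
- **Tiers**, each with parameters $(\theta,\varphi)$. Either there are two tiers, with parameters $(\alpha_1^3,\alpha_2^2)$ and $(\alpha_2^3,(\alpha_2^3/N)^2)$, or $T=0$ and there is one tier, with parameters $(2\alpha_2,(2\alpha_2/N)^2)$.
- **For each tier**, a number $\kappa\ge\theta$ with $1/\kappa$ an integer, and nonnegative functions $U,h$ on the proper symbols, such that

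$$\sum_\tau U(\tau)\le2\delta,\qquad h(\tau)>0\ \Longrightarrow\ U(\tau)<h(\tau)\le\theta^{0.9}\ \text{ and }\ \kappa h(\tau)\ge\varphi.\tag{1}$$

Let $\mathcal G$ be the set of powers of $1+\delta$ in $[\varphi_{\min}/2,1]$, where $\varphi_{\min}$ is the least $\varphi$ in the template. Write $\bar\rho$ for $\rho$ rounded up to $\mathcal G$, and $\bar\beta$ for the image of a spectrum $\beta$ under this rounding.

Each tier has three kinds of *sites*, which can hold the following *pieces*.

- A symbol $\tau$ with $h(\tau)>0$ can hold a **star**. This is a measure of mass $h(\tau)$ whose atoms are multiples of $\kappa h(\tau)$. Each of its cells contains $\tau$, and every other proper symbol $\sigma$ of that cell satisfies $U(\sigma)\ge h(\tau)$.
- A cell $y$ can hold a **grain**. This is one atom at $y$, of size $\rho\in\mathcal G\cap[\varphi,\theta^{0.9}]$, with $\rho\le\delta\kappa U(\tau)$ for every proper $\tau\in y$.
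- A cell can also hold, as a separate site, a **waste atom** of any size in $\mathcal G$.

A *layout* consists of the head and at most one piece at each site. Its loads and spectrum are the sums of those of its constituents. Its *defect* is the mass of its waste plus the sum of $h(\tau)$ over its empty star sites. A random layout is *admissible* if its expected loads are $Q$.

The next result is proved in Appendix B.

**Theorem 4.** One can list $c(\delta)N^{O(\delta^{-1}\log(1/\delta))}$ templates, in time polynomial in this number and $L$, with the following property. For every $R\in\mathcal C$, some listed template has an admissible random layout of expected defect $O(\delta)$, whose expected spectrum $\beta$ satisfies

$$d(R,R^\sharp)=O(\delta),\qquad W(\mathrm{sp}(R^\sharp),\beta)=O(\delta)$$

for some probability vector $R^\sharp$.

Fix a template and a distribution $\nu$ on $\mathcal G$ whose entries are multiples of $1/|\mathcal G|$. Let $z_o$ be the probability of choosing the piece $o$. The expected defect and the expected spectrum $\beta$ are affine in $z$, so the following is a linear program:

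$$\begin{aligned}
\text{minimize }\ &\text{the expected defect}\\
\text{s.t. }\ &z\ge0,\quad \textstyle\sum_{o\text{ at }s}z_o\le1&&\text{for every site }s,\\
&T[\tau]+\textstyle\sum_oz_o\,o[\tau]=Q(\tau)&&\text{for every symbol }\tau,\\
&|\bar\beta((0,g])-\nu((0,g])|\le1/|\mathcal G|&&\text{for every }g\in\mathcal G.
\end{aligned}\tag{2}$$

The stars need not be enumerated. A star at $\tau$ is a path in an acyclic graph whose nodes record the number of permitted cells scanned and the number of units $\kappa h(\tau)$ used. Loads and spectra add along the path.

Using flow variables therefore gives a program of size polynomial in $N$ and $1/\kappa$, and $1/\kappa\le m^{O_\delta(1)}\le2^m$. Flow decomposition recovers an explicit solution of (2).

The next result is proved in Appendix C.

**Theorem 5.** A solution of (2) can be converted in polynomial time to some $R'\in\mathcal C$. If the solution has expected defect $O(\delta)$ and expected spectrum $\beta$, then $W(\beta,\mathrm{sp}(R'))=O(\sqrt\delta)$.

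### B. The Approximation Scheme

The algorithm has four steps.

1. (Enumeration step) List the templates of Theorem 4, and all $\nu$ for each of them.
2. (Linear programming step) Solve every feasible program (2).
3. (Rounding step) Apply Theorem 5 to each solution. The outputs form $\mathcal L$.
4. (Coupling step) Apply (F1) to $P$ and each $R'\in\mathcal L$. Evaluate the conditional entropies to accuracy $\varepsilon$ and return the best coupling.

*Proof of Theorem 3.* Given $R\in\mathcal C$, take the template, $R^\sharp$ and $\beta$ from Theorem 4. Obtain $\nu$ by rounding down the distribution function of $\bar\beta$. Then (2) has value $O(\delta)$.

Let $\beta'$ be the expected spectrum of the computed solution. The distribution functions of $\bar\beta$ and $\bar\beta'$ differ by at most $2/|\mathcal G|$, and adjacent grid points are at logarithmic distance at most $\delta$. Since $f(x)\le|x|$, we have $W(\beta,\beta')\le4\delta$.

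Theorem 5 now gives $W(\mathrm{sp}(R^\sharp),\mathrm{sp}(R'))=O(\sqrt\delta)$. By Propositions 1 and 2,

$$d(R,R')=O(\delta^{1/4}\log(1/\delta)).$$

Taking $\delta$ to be a small constant times $(\varepsilon/\log(1/\varepsilon))^4$ proves part 1. For an optimal $R$ we get $d(P,R')\le H^*+\varepsilon$, so part 2 follows after rescaling $\varepsilon$.

There are at most $4^{|\mathcal G|}\le N^{O(1/\delta)}m^{O_\delta(1)}$ choices of $\nu$, and $\delta^{-1}\log(1/\delta)=O(\varepsilon^{-5})$. This gives the running time. ∎

### C. Algorithms Without the Probability Table

In this subsection a coupling is output as a list of its atoms.

**Theorem 6.** For every $\eta\in(0,1)$, one can compute a number $V$ and a coupling with

$$V\le H^*\le H(X|\mathbf Y)\le V+2/e+\eta$$

in time polynomial in $L$ and $1/\eta$.

*Proof.* Let $K=\lceil\ell/\eta\rceil$. A *column* is a measure $C$ on $\mathcal Y$ with at most $\ell$ atoms, each in $\{1/K,2/K,\ldots,1\}$. Consider the linear program

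$$\text{minimize }\sum_{x,\rho}g(x,\rho)\log^+\frac{\rho}{P(x)}.\tag{3}$$

Its variables are a distribution $\lambda$ on columns with $\sum_C\lambda_CC\in\mathcal C$, and a coupling $g$ of $P$ with $\sum_C\lambda_C\,\mathrm{sp}(C)$. Call its value $V_0$.

Take an optimal coupling $\pi$ with at most $\ell$ atoms, and let $R$ be its feature marginal. Since $\pi(x,y)\le\min\{P(x),R(y)\}$, we have $H^*\ge\mathbb E\log^+(R(\mathbf Y)/P(X))$. Round each atom $r$ of $R$ up to a multiple $r'$ of $1/K$, and keep it with probability $r/r'$. This random column has mean $R$, and $\pi$ induces a feasible $g$. The extra cost is at most $\sum r\log(r'/r)\le\ell/K$. Thus $V_0\le H^*+\eta$.

Conversely, take an optimal solution of (3) and put $R=\sum_C\lambda_CC$. Let $z(y,\rho)$ be the probability that $C(y)=\rho$. Glue $g$ to the law $\Pr(\mathbf Y=y,\rho)=\rho z(y,\rho)$. Since $\rho\log^+(r/\rho)\le r/e$ and $\sum_\rho z(y,\rho)\le1$,

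$$\mathbb E\log^+\frac{R(\mathbf Y)}{P(X)}\le V_0+\sum_{y,\rho}z(y,\rho)\,\rho\log^+\frac{R(y)}\rho\le V_0+\frac1e.$$

The positive part is convex, so the left side is minimized by the quantile coupling of $R(\mathbf Y)$ and $P(X)$. Subtracting $H(R)$ in (F2) shows that the greedy coupling of $P$ and $R$ has $H(X|\mathbf Y)\le V_0+2/e$.

It remains to solve (3), which has polynomially many constraints. Separation for its dual amounts to minimizing

$$\sum_y\Big(C(y)\sum_{\tau\in y}a_\tau+b(C(y))\Big),\qquad b(0)=0,$$

over columns, for given $a$ and $b$. Moving an atom to an unused cell of smaller price $\sum_{\tau\in y}a_\tau$ cannot increase this sum. We may therefore use only the $\ell$ cheapest cells, and optimize their sizes separately. These cells are found one coordinate at a time, keeping the $\ell$ cheapest prefixes.

The ellipsoid method [12, Chapter 6] thus gives an optimal solution with polynomially many columns. Replacing the logarithms by rational approximations adds $O(\eta)$ to the error. Take $V$ to be the computed value minus $O(\eta)$, and rescale $\eta$. ∎

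Merging nearly constant features before applying Theorem 3 gives the following. The proof is in Appendix C.

**Corollary 7.** A coupling with $H(X|\mathbf Y)\le H^*+\varepsilon$ can be computed in time $c(\varepsilon)\exp((\varepsilon^{-1}\log\ell)^{O(1)})L^{O(1)}$.

## IV. Conclusion and Limitation

MCEC can be approximated to any fixed additive accuracy in time polynomial in $N$, for any number of features. Two limitations remain.

**Dependence on the accuracy.** Our $c(\varepsilon)$ is very large, so Theorem 3 is not a practical algorithm. Some exponential dependence is necessary. Under the exponential time hypothesis, time $2^{O(\varepsilon^{-a})}L^{O(1)}$ with $a<1$ is impossible already for $m=1$ [7, Theorem 1.2]. We do not know whether the exponent of $N$ can be made independent of $\varepsilon$.

**Dependence on the input size.** Theorem 3 is polynomial in $L$ for each fixed $m$. For unbounded $m$, we have not obtained an arbitrarily small gap in time polynomial in $L$. Theorem 6 gives a constant gap in that time, and Corollary 7 needs quasi-polynomial time.

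## References

[1] C. T. Li, J. Chen, and S. Asoodeh, "Learning from totally unpaired data via minimum conditional entropy coupling," arXiv:2605.16229, 2026.

[2] M. Kovačević, I. Stanojević, and V. Šenk, "On the entropy of couplings," *Information and Computation*, 2015.

[3] S. Compton, D. Katz, B. Qi, K. Greenewald, and M. Kocaoglu, "Minimum-entropy coupling approximation guarantees beyond the majorization barrier," *AISTATS*, 2023.

[4] M. Kocaoglu, A. G. Dimakis, S. Vishwanath, and B. Hassibi, "Entropic causal inference," *AAAI*, 2017.

[5] Y. Y. Shkel and A. K. Yadav, "Information spectrum converse for minimum entropy couplings and functional representations," *ISIT*, 2023.

[6] S. Compton, "Efficient $\varepsilon$-approximate minimum-entropy couplings," arXiv:2509.19598, 2025.

[7] H. Wang, "The approximation complexity of minimum-entropy and concave-cost couplings," arXiv:2612.12535, 2026.

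[8] N. Karmarkar and R. M. Karp, "An efficient approximation scheme for the one-dimensional bin-packing problem," *FOCS*, 1982.

[9] J. K. Lenstra, D. B. Shmoys, and É. Tardos, "Approximation algorithms for scheduling unrelated parallel machines," *Mathematical Programming*, 1990.

[10] L. Birgé, "On the risk of histograms for estimating decreasing densities," *Annals of Statistics*, 1987.

[11] A. W. Marshall and I. Olkin, *Inequalities: Theory of Majorization and Its Applications*. Academic Press, 1979.

[12] M. Grötschel, L. Lovász, and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[13] J. M. Altschuler and E. Boix-Adserà, "Polynomial-time algorithms for multimarginal optimal transport problems with structure," arXiv:2008.03006, 2020.

## Appendix A. Missing Proofs of Properties of $d$ and $W$

### A. Proof of Proposition 1

1) The identity follows by first fixing the law of $\mathbf Y$, as in [1, Proposition 1]. Conditional entropy is concave in the joint law, so it is minimized at a vertex of the coupling polytope. A vertex has at most $\ell$ nonzero entries. The same argument is used for joint entropy in [3].

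2) Normalize and glue two optimal couplings, and use $H(S|S'')\le H(S|S')+H(S'|S'')$. The other statements are immediate.

3) As in [1, Theorem 4], the quantile coupling cuts fewer than $n$ atoms of $B$. Each contributes at most $t\log n$. ∎

### B. Proof of Proposition 2

1) Put $\lambda=\sqrt\eta$. Partition the logarithmic size axis into intervals of length $\lambda$ with a uniformly random offset. Two points with difference $x$ are separated with probability at most $f(x)/\lambda$. Hence, for some offset, the masses $a_j,b_j$ of the two spectra in the intervals satisfy $\sum_j\min\{a_j,b_j\}\ge1-\lambda$.

In each interval, match atoms of $A$ to atoms of $B$ until one side is exhausted. Give each pair the smaller of its two masses. This partial coupling has mass at least $e^{-\lambda}(1-\lambda)\ge1-2\lambda$, and contributes at most $\lambda$ to $d$.

The least cost of transporting $(a_j)$ to $(b_j)$ at unit cost $\lambda(j'-j)_+$ is at most $\eta+\lambda$. It equals $\lambda\sum_j(\sum_{i\le j}(a_i-b_i))_+$, so removing the matched mass does not change it. The residual marginals therefore have a coupling $\pi$ with $|\pi|\le2\lambda$ and

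$$\sum_{s,t}\pi(s,t)\log^+\frac{B(t)}{A(s)}\le\eta+2\lambda.$$

We may take $\pi$ to be a vertex, so that its support is a forest. The edges of a forest can be assigned injectively to endpoints. Thus $\min\{A(s),B(t)\}$ sums to at most $2$ over the support. The log-sum inequality gives

$$\sum_{s,t}\pi(s,t)\log\frac{B(t)}{\pi(s,t)}\le\eta+2\lambda+|\pi|\log\frac2{|\pi|}.$$

Adding the two partial couplings proves the claim, because $-x\log x$ is subadditive.

2) Let $(a,b)=(\rho_{yj},B(y))$ with probability $z_{yj}\rho_{yj}$, and put $u=1-\min\{a/b,b/a\}$. Each term $z\rho$ at $y$ is at most $B(y)$, so

$$z\rho\min\Big\{\frac{\rho}{B(y)},\frac{B(y)}{\rho}\Big\}\ge\frac{(z^2\rho)^2}{B(y)}.$$

Keep the best term at each $y$ and apply Cauchy–Schwarz. This gives $\mathbb E(1-u)\ge(1-\eta)^2$, so $\mathbb Eu^2\le\mathbb Eu\le2\eta$. Also $\mathbb E(b/a)\le9$.

From $x\le2\sinh(x/2)$ and $\min\{1,x\}\le2(1-e^{-x})$ for $x\ge0$, we get $f(\log(b/a))\le2u+u\sqrt{b/a}$. Its expectation is at most $4\eta+\sqrt{18\eta}$. ∎

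## Appendix B. Proof of Theorem 4

### A. Three Tools

The first lemma replaces part of a measure by small atoms that mostly avoid the rest.

**Lemma 8.** Let $B,C$ be measures on $\mathcal Y$ with $|B|+|C|\le1$, and let $\rho\le1/2$. Suppose that:

- $B$ has at most $1/\rho$ atoms;
- apart from one symbol per coordinate, at most $\rho^{-1.1}$ symbols have positive load under $B$;
- some measure with the same loads as $B$ has all atoms at most $\rho^{1.5}$.

Then some $B'$ with the same loads as $B$ has at most $3\rho^{-1.2}$ atoms, each at most $\rho^{1.2}$, and satisfies

$$\sum_y\min\{B'(y),C(y)\}\le2\rho^{0.15},\qquad d(B+C,B'+C)=O(\rho^{0.15}).$$

*Proof.* Minimize $\sum_yB'(y)C(y)$ over measures with the loads of $B$ and entries in $[0,\rho^{1.2}]$. The minimum is at most $\rho^{1.5}$. On the usable cells, the load constraints have rank at most $1+\rho^{-1.1}$. An optimal vertex therefore has at most $\rho^{-1.2}+\rho^{-1.1}+1$ atoms.

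By Cauchy–Schwarz, $\sum_y\sqrt{B'(y)C(y)}\le2\rho^{0.15}$. This proves the first inequality.

The binary entropy satisfies $h_{\mathsf b}(p)\le2\sqrt{p(1-p)}$, so $d(B'\oplus C,B'+C)\le4\rho^{0.15}$. Proposition 1 gives $d(B+C,B'\oplus C)\le d(B,B')\le\rho^{0.2}\log(1/\rho)$. ∎

The second lemma sorts one part of a load vector and compensates by randomly permuting the other part.

**Lemma 9.** Let $q(1)\ge\cdots\ge q(r)$ and $0\le s\le q$. Let $s^\downarrow$ be the nonincreasing rearrangement of $s$. There is a random permutation $\Pi$ under which the expected image of the measure $q-s$ is $q-s^\downarrow$, and such that, for every $\gamma\in(0,1)$,

$$\sum_a(q(a)-s(a))\Pr\big(q(\Pi(a))<\gamma q(a)\big)\le\gamma\sum_aq(a).$$

*Proof.* Apply selection sort to $s$. At step $a$, exchange the current $s(a)$ with the largest remaining value, found at a position $p(a)\ge a$. This preserves $s\le q$.

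The values $u,v$ of $q-s$ at $a,p(a)$ become $u-x,v+x$, where $0\le x\le u-v$. Independently of the other steps, transpose these positions with probability $x/(u-v)$, taken to be $0$ if $x=0$. Let $\Pi$ be the composition of these transpositions. After each step, the expected image of the original $q-s$ equals the current $q-s$, which is at most $q$.

A point that moves left never moves again. A point starting at $a$ therefore follows the fixed path $a,p(a),p(p(a)),\ldots$ for some time, and then makes at most one move to the left.

Suppose $q(\Pi(a))<\gamma q(a)$. Then the point reached the first position $b$ of this path with $q(b)<\gamma q(a)$, and it did so at a fixed step. The expected mass at $b$ after that step is at most $q(b)$. Hence the term indexed by $a$ is at most $\gamma q(a)$. ∎

The third lemma is a counting form of Birgé's decomposition [10].

**Lemma 10.** One can list $|\mathcal Y|^{O(\delta^{-1}\log(1/\delta))}$ nonnegative rational functions on the proper symbols with the following property. Suppose $s\ge0$ has sum at most $1$, and in each coordinate it vanishes on a possibly empty initial segment and is nonincreasing afterwards. Then two listed functions satisfy $s_{\rm lo}\le s\le s_{\rm hi}$ and $\sum(s_{\rm hi}-s_{\rm lo})\le4\delta$.

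*Proof.* There are at most $|\mathcal Y|$ choices of initial segments. In each coordinate, number the remaining positions from $1$ and divide them into consecutive blocks $[b,\lfloor(1+\delta)b\rfloor]$. Coordinates with $n_i=1$ contribute no blocks, so there are $J=O(\delta^{-1}\log|\mathcal Y|)$ blocks in all.

Bound $s$ on each block by its last and first values. For the indicator of $\{1,\ldots,r\}$, the two bounds differ only on a block containing both $r$ and $r+1$. Such a block has length at most $2\delta r$. By linearity, the total difference for $s$ is at most $2\delta$.

Round the block totals outwards to multiples of $\delta/J$. This adds at most $2\delta$. There are at most $\binom{2J/\delta+J}{J}$ resulting vectors. ∎

### B. Constructing One Tier

**Lemma 11.** Fix the head and the tier parameters of a template, and consider one tier. Let $k$ be an integer that is sufficiently large in terms of $\delta$, with $\theta\le k^{-250/\delta}$ and $\varphi\le\theta^2$.

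Let $A$ be a measure on $\mathcal Y$ with $|A|\le1$ and at most $\varphi^{-1/2}$ atoms. Suppose its atoms above $\theta$ have total mass at most $3\delta$. Let $q$ be a function on the proper symbols, nonincreasing in each coordinate, such that $\sum q\le k$ and $A[\tau]\le q(\tau)$, with equality whenever $q(\tau)\le\theta^{0.9}$.

Then there are $\kappa,U,h$ satisfying (1), a list of atoms $A^\sharp$, and a random choice of pieces for this tier such that:

- the expected loads are those of $A$, and the expected defect is $O(\delta)$;
- $d(A,A^\sharp)=O(\delta)$ and $W(\mathrm{sp}(A^\sharp),\beta)=O(\delta)$, where $\beta$ is the expected spectrum;
- $U\ge q/k^2$, and $h(\tau)=0$ whenever $q(\tau)>\theta^{0.9}$.

The triple $(\kappa,U,h)$ is determined by $k$, an integer in $[1,1/\delta]$, and two functions from Lemma 10.

*Proof.* **Step 1: at most one rare symbol per atom.** The *weight* of a cell is its number of proper symbols. Cells of weight above $k^2$ have mass at most $1/k$. Set these aside, together with the atoms above $\theta$. Mass that is set aside stays in the measure and will become waste.

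A proper symbol $\tau\in y$ is *rare* for an atom of size $\rho$ at $y$ if $q(\tau)\le\rho^{0.9}$. For each power of two $\rho\le\theta$, let $B_\rho$ consist of the remaining atoms in $[\rho,2\rho)$ with at least two rare symbols. Set $B_\rho$ aside if it has at most $\rho^{-0.9}$ atoms. The total mass of these sets is $O(\theta^{0.1})$.

Otherwise $|B_\rho|\ge\rho^{0.1}$. Choose two rare coordinates in each cell of $B_\rho$. For each unordered pair of its cells $y,y'$, some set $I$ of coordinates separates both chosen pairs, because a graph with two edges is bipartite. Define

$$\zeta(y,y')=(y_I,y'_{I^c}),\qquad \zeta(y',y)=(y'_I,y_{I^c}),\qquad \zeta(y,y)=y.$$

For every ordered pair, put mass $B_\rho(y)B_\rho(y')/|B_\rho|\le4\rho^{1.9}$ at $\zeta(y,y')$. The resulting measure has the same loads as $B_\rho$.

The cell $\zeta(y,y')$ has weight at most $2k^2$, and contains a rare symbol of each parent. A rare symbol lies in at most $2\rho^{-0.1}$ cells of $B_\rho$. Hence at most $(4k^2\rho^{-0.1})^2$ pairs give the same cell, and all atoms of the new measure are at most $64k^4\rho^{1.7}\le\rho^{1.5}$. Moreover, $B_\rho$ loads at most $k^2/\rho\le\rho^{-1.1}$ proper symbols.

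Apply Lemma 8 to these $B_\rho$ in turn, with $C$ the rest of the current measure. We obtain $A'$ with the same loads as $A$ and $d(A,A')=O(\theta^{0.15})$. An atom of $B'_\rho$ has no rare symbol, since its size is at most $\rho^{1.2}$ and its proper symbols have $q\ge\rho$.

Let $G\le A'$ be the pointwise maximum of the $B'_\rho$ and of the atoms that were neither replaced nor set aside. The overlap bound in Lemma 8 gives $|A'-G|=O(\delta)$. The measure $G$ has $O(\varphi^{-2/3})$ atoms, since replacement requires $\rho^{-0.9}<\varphi^{-1/2}$. Each atom of $G$ is at most $\theta$ and has at most one rare symbol. Those with a rare symbol are atoms of $A$ of weight at most $k^2$.

**Step 2: a gap in relative size.** Let $r(y)$ be the maximum of $G(y)/q(\tau)$ over proper $\tau\in y$, or $0$ if there is none. By pigeonhole, for some $\xi=k^{-10j}$ with $1\le j\le1/\delta$, the atoms with $\xi k^{-10}<r(y)\le\xi$ have mass at most $\delta$. Set them aside. Note that

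$$\theta^{0.1}\le\xi^2k^{-5}.$$

Call an atom *free* if $r(y)\le\xi k^{-10}$. If $r(y)>\xi$, a maximizing symbol $\tau$ satisfies $q(\tau)<G(y)/\xi\le G(y)^{0.9}$. It is thus the unique rare symbol of the atom, and we call it the *anchor*. Every other proper $\sigma\in y$ satisfies

$$q(\sigma)>G(y)^{0.9}>\theta^{-0.1}\xi q(\tau)\ge k^5q(\tau)/\xi.\tag{4}$$

The atoms anchored at $\tau$ form a *cluster*, of mass $s_0(\tau)\le q(\tau)\le\theta^{0.9}$. Each of them exceeds $\xi s_0(\tau)$.

**Step 3: sorting.** In each coordinate $i$, apply Lemma 9 to $q$ and $s_0$ on the proper symbols with $q\le\theta^{0.9}$. Let $s$ be the sorted function and $\Pi_i$ the random permutation, extended by the identity.

For atoms anchored in coordinate $i$, relabel that coordinate by the deterministic permutation that sorts $s_0$. For all other mass of $A'$, relabel it by $\Pi_i$. Since $A'[\tau]=q(\tau)$ on the affected symbols, the expected loads do not change.

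Say that an atom *slips* if one of its proper symbols, other than its anchor, is moved to a symbol whose $q$-value is less than $\gamma$ times the old one. Here $\gamma=k^{-2}$ for free atoms and $\gamma=\xi k^{-2}$ for anchored atoms. A cluster slips if one of its atoms does.

By Lemma 9 and $\sum q\le k$, the slipping free atoms have expected mass at most $1/k$. The slipping anchored atoms have expected mass at most $\xi/k$, so the slipping clusters have expected mass at most $1/k$. After the move:

- **(a)** A free atom that does not slip is at most $\xi k^{-8}q(\tau)$ for every proper symbol $\tau$ of its cell.
- **(b)** If a cluster now at $\tau$ does not slip, every other proper symbol $\sigma$ of its cells has $q(\sigma)>k^3s(\tau)$, by (4).

**Step 4: forming the pieces.** Using Lemma 10, put

$$\kappa=\delta\xi,\qquad U=\delta\,(q/k)_{\rm hi},\qquad h=(1-\delta)s_{\rm lo}.$$

Reset $h(\tau)$ to zero wherever $h(\tau)\le U(\tau)$ or $\kappa h(\tau)<\varphi$. Then (1) and the third conclusion of the lemma hold. The resets lose at most $2\delta+\varphi^{1/2}/\kappa\le3\delta$, since there are at most $\varphi^{-1/2}$ clusters. Hence $\sum(s-h)=O(\delta)$.

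If $h(\tau)>0$, round the atoms of the cluster at $\tau$ down to multiples of $\kappa h(\tau)$. This loses at most a fraction $\delta$ of each atom. Remove further units until the mass is exactly $h(\tau)$. If $h(\tau)=0$, trim away the whole cluster. We make these choices deterministically. By (b), a nonzero trimmed cluster that does not slip is a star.

A free atom $\rho\ge\varphi$ that does not slip becomes a grain of size $\bar\rho$ with probability $\rho/\bar\rho$, and is omitted otherwise. It is a valid grain, because $\bar\rho\le2\theta\le\theta^{0.9}$ and (a) gives

$$\bar\rho\le2\xi k^{-8}q(\tau)\le\delta\kappa U(\tau).$$

Free atoms below $\varphi$ have total mass $O(\varphi^{1/3})$.

Let $A^\sharp$ list the atoms of $A'-G$ and of $G$, with each anchored atom split as in the trimming. Then $d(A',A^\sharp)=0$. The entries of $A^\sharp$ not yet used have expected mass $O(\delta)$. We merge them in each cell to form the waste. To bound the cost of merging, divide them into three groups.

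- The unanchored entries are all moved by the same bijection of $\mathcal Y$. At most two of them lie in one cell.
- Consider the remainders of clusters that do not slip and have $s(\tau)\ge q(\tau)/k^2$. By (b), the anchor is the unique proper symbol of least $q$ in each of their cells. At most one such entry lies in one cell.
- All other entries come from clusters of expected total mass at most $2/k$. Their cells have weight at most $k^2$, so at most $2k^2$ of them lie in one cell.

Merging at most $n$ atoms costs at most $\log n$ per unit mass in $W$. Merging the third group first, the expected cost is at most $(2/k)\log(2k^2)+O(\delta)\log4=O(\delta)$.

Finally, replace each waste atom $\rho$ by $\bar\rho$ with probability $\rho/\bar\rho$, and omit it otherwise. The roundings of grains and waste preserve expected loads, and cost at most $\delta+N\varphi_{\min}=O(\delta)$ in $W$. A star site is empty only if its cluster slips, so the expected defect is $O(\delta)$. ∎

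### C. Combining the Tiers

Fix $R\in\mathcal C$. By pigeonhole, choose each $\alpha_j$ so that the atoms of $R$ in $(\alpha_j^3,\alpha_j)$ have mass at most $\delta$. Let $B$ consist of the atoms of $R$ that are at least $\alpha_2$, and put

$$w=\sum_i\Big(|B|-\max_aB[(i,a)]\Big).$$

**Case I: $w>k_1$.** The product measure with the same loads as $B$ has atoms at most $e^{-w}\le m^{-\log m}\le\alpha_2^{1.5}$. Also, $B$ loads at most $m/\alpha_2\le\alpha_2^{-1.1}$ symbols.

Lemma 8, with $\rho=\alpha_2$ and $C=R-B$, gives $A\in\mathcal C$ with atoms at most $2\alpha_2$ and $d(R,A)=O(\delta)$. Use the template with one tier, and apply Lemma 11 with $q=Q$ and $k=m$.

**Case II: $w\le k_1$.** Let $y^0$ be a coordinatewise mode of $B$. Then $w=\sum_yB(y)\,\mathrm{dist}(y,y^0)$. Every atom of $R$ that is at least $\alpha_1$ therefore lies within distance $k_1/\alpha_1$ of $y^0$. Round these atoms down to multiples of $\delta\alpha_1$ to obtain a head $T$.

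Let $M$ consist of the atoms of $R$ in $[\alpha_2,\alpha_1^3]$, and put $A_2=R-T-M$. The atoms of $A_2$ above $\alpha_2^3$ have mass at most $3\delta$. Call a symbol *large* if $Q'(\tau)\ge\alpha_2$. The large symbols form an initial segment of each alphabet, and $M$ uses only these.

For the first tier, relabel the large symbols of $M$ so that its loads are nonincreasing in each coordinate. The result $A_1$ has at most $1/\alpha_2$ atoms, and its proper loads sum to at most $w$. Apply Lemma 11 to $A_1$, with $q(\tau)=A_1[\tau]$ and $k=k_1$.

For the second tier, apply Lemma 11 to $A_2$, with $q=Q'$ and $k=m$. The required equality of loads holds because $M$ uses only large symbols.

It remains to compensate for the relabeling of $M$. In each coordinate, apply Lemma 9 on the large symbols, with $q=Q'$ and $s(\tau)=M[\tau]$. Apply the resulting permutations, independently of all earlier choices, to every piece of the second tier.

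In that tier, each large proper symbol has $h=0$ and $U\ge\alpha_2/m^2\ge\alpha_2^{2.7}=\theta^{0.9}$, so stars remain stars. Its grains have size at most $2\alpha_2^3\le\delta\kappa\alpha_2/m^2$, since $\kappa\ge m^{-11/\delta}$, so they remain grains. The spectrum and defect do not change, and the expected loads become $Q'(\tau)-A_1[\tau]$.

The whole layout is now admissible. Take $R^\sharp=T\oplus A_1^\sharp\oplus A_2^\sharp$.

**Counting templates.** At most $m/\alpha_1$ symbols can occur in a head. A head is specified by a center and at most $1/\alpha_1$ atoms, each differing from the center in at most $k_1/\alpha_1$ symbols. Since $1/\alpha_1\le(\log m)^{O_\delta(1)}$, the number of heads is at most

$$N\exp\big((\log m)^{O_\delta(1)}\big)\le N2^m\le2^{m_0}N^2.$$

The remaining data are determined by $O_\delta(1)$ choices and at most four functions from Lemma 10. This proves Theorem 4. ∎

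## Appendix C. Missing Proofs of the Algorithmic Results

### A. Proof of Theorem 5

Treat each tier separately, and leave the waste variables unchanged. For a star or grain $o$, let the vector $v(o)$ record its mass, its loads on proper symbols, and its spectrum rounded to $\mathcal G$. We modify $z$ while preserving $\sum_oz_ov(o)$. This preserves all loads and $\bar\beta$.

Consider either the vector $v(o)$ of a grain of mass at least $t$, or a difference $v(o)-v(o')$ of two pieces of mass at least $t$ at the same site. Such a vector vanishes on proper symbols with $U<t$. For stars this holds because the load on the anchor cancels. The vector also vanishes on grid sizes below $\kappa t$. All these vectors therefore lie in a space of dimension at most

$$D(t)=\#\{\tau:U(\tau)\ge t\}+2+2\delta^{-1}\log\frac1{\kappa t}.$$

Since $\kappa\ge\theta$ and $m$ is large,

$$\int_0^{\theta^{0.9}}D(t)\,dt\le2\delta+O\big(\delta^{-1}\theta^{0.9}\log(1/\theta)\big)=O(\delta).\tag{5}$$

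First, keep the total weight at every site fixed, and move to a vertex within the current support. At a vertex, differences $v(o)-v(o')$ of positive-weight pieces, one difference per site, are linearly independent. Hence at most $D(t)$ sites have two such pieces of mass at least $t$.

At each nonempty site, call one positive-weight piece of largest mass *principal*. By (5), the second-largest masses sum to $O(\delta)$. The non-principal stars and grains therefore have weighted mass $O(\delta)$.

Second, vary only the weights of the principal grains, each within $[0,1]$, and move to a vertex again. The vectors of the grains with fractional weight are now linearly independent. By (5), their masses sum to $O(\delta)$.

Output $R'=T+\sum_oz_oo\in\mathcal C$. We check the hypotheses of Proposition 2(2) for this representation.

Within one tier, a cell cannot belong to stars at two symbols $\tau\ne\sigma$, since this would give $h(\tau)\le U(\sigma)<h(\sigma)\le U(\tau)<h(\tau)$. Each tier thus contributes weight at most $1$ from stars, $2$ from grains and $1$ from waste to a cell. With the head, the total is at most $9$.

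Call an atom principal if it belongs to the head, where $z=1$, or to a principal piece of positive weight. Summing over the principal atoms,

$$\sum z\rho\ge1-O(\delta),\qquad\sum(1-z)\rho=O(\delta).$$

For grains, the second bound comes from the second vertex. For stars, the missing weight is accounted for by the defect and by the non-principal stars.

A cell has at most five principal atoms, and any two differ in size by a factor of at least $1/\delta$. Within a tier this follows from $\delta\kappa U(\tau)<\delta\kappa h(\tau)$. Between the head and the tiers it follows from $\alpha_1^{2.7}\le\delta\alpha_1$ and $\alpha_2^{2.7}\le\delta\alpha_2^2$.

The principal atoms that are not largest in their cells therefore have total size $O(\delta)$. Since $z^2\ge1-2(1-z)$, we obtain $\sum_y\max_jz_{yj}^2\rho_{yj}\ge1-O(\delta)$. Proposition 2(2) applies. The modified spectrum has the same rounding as $\beta$, so passing from $\beta$ to it costs at most $2\delta$ in $W$. ∎

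### B. Proof of Corollary 7

Changing the features on an event of probability $p$ increases $H(X|\mathbf Y)$ by at most $p\log n_X+h_{\mathsf b}(p)$. This follows by conditioning on the event. Choose a small rational $\eta$ with $1/\eta\le(\varepsilon^{-1}\log\ell)^{O(1)}$ so that this bound is at most $\varepsilon$ for all $p\le6\eta$.

Put $\omega_i=1-\max_aQ_i(a)$ and $w=\lceil\log(n_X/\eta)\rceil+1$. If $\sum_i\omega_i>w$, keep a subset of the features whose $\omega_i$ have sum in $[w-1,w]$. Their product law has atoms at most $\eta/n_X$, so their optimum is at most $\varepsilon$ by Proposition 1(3). The other features can be attached afterwards by quantile coupling. We may therefore assume $\sum_i\omega_i\le w$.

Call a feature *faint* if $\omega_i\le\eta$. At most $k=w/\eta$ features are not faint. In an optimal coupling, more than $k$ features differ from their modes with probability at most $\eta$.

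Hash the faint features into $\Gamma=\lceil k^2/\eta\rceil$ groups, trying every member of a universal hash family of polynomial size. For some member, the event that a group has two features off their modes has probability at most $2\eta$. On this event, reset all faint features to their modes.

Each group is now a single feature, whose value is either a blank or one non-mode symbol $\tau$. The probability $q(\tau)$ of that symbol is at most $Q(\tau)$. Relabel within each group so that $q$ is sorted in the same order as $Q$. This preserves both $q\le Q$ and the conditional entropy.

Apply Lemma 10 to $q/w$, with the groups as coordinates and $\delta=1/\lceil w/\eta\rceil$. It gives $\exp((\varepsilon^{-1}\log\ell)^{O(1)})$ candidates. One of them satisfies $q'\le q$ and $\sum(q-q')\le4\eta$. Turning the surplus into blanks shows that the merged instance defined by $q'$ has optimum at most $H^*+\varepsilon$.

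For each candidate $q'\le Q$ with group totals at most $1$, run Theorem 3 on the merged instance. Its table has size at most $\ell^{\,\Gamma+k+1}$. Unpack the result into a joint law $\pi'$ of the original variables.

The marginals of $X$ and of the features that are not faint are correct. Each faint marginal $\tilde Q_i$ is at most $Q_i$ off the mode. Since the mode has $Q_i$-mass at least $1-\eta$, we have $(1-\eta)\tilde Q_i\le Q_i$ everywhere.

Complete $(1-\eta)\pi'$ by a quantile coupling of the residual marginals. The result is an exact coupling. Conditioning on the mixture component shows that its conditional entropy exceeds that of $\pi'$ by at most $\varepsilon$. Return the best candidate and rescale $\varepsilon$. ∎
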